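\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\Lop}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An overdetermined complex Monge--Amp\`ere problem]{Characterization of unimodular images of the ball through an overdetermined complex Monge--Amp\`ere problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stationary shapes for the energy of the complex Monge--Amp\`ere operator carry a solution to an overdetermined problem involving the Levi curvature of the boundary. We classify the solutions to this problem, in every dimension and for every log-concave right-hand side: the domain is the image of a ball under a biholomorphism with Jacobian one, and the solution is radial in the new coordinates. No convexity, symmetry or topological assumption is made. As a consequence, in dimension at least two no smooth strictly pseudoconvex domain is a local maximizer or minimizer of the complex Monge--Amp\`ere torsional rigidity at fixed volume. The main tool is a nonlocal maximum principle for an auxiliary function built from the distribution function of the solution.
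\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain, that is, a bounded connected open set. We are concerned with the plurisubharmonic solutions to
\begin{equation}\label{prob}
\left\{
\begin{array}{ll}
\det(u_{i\bar j})=f(u),\quad u<0 &\text{in }\Omega\\[1ex]
u=0 &\text{on }\de\Omega\\[1ex]
\K\,|\de u|^{n+1}=c &\text{on }\de\Omega.
\end{array}
\right.
\end{equation}
Here $\K$ is the total Levi curvature of $\de\Omega$ (see \eqref{levi}), $|\de u|=\frac12|Du|$, and $c$ is a constant. We always assume that
\begin{equation}\label{hyp}
f\in C^0((-\infty,0])\cap C^\infty((-\infty,0)),\qquad f>0\ \text{ and }\ (\log f)''\le0\ \text{ in }(-\infty,0).
\end{equation}
This covers the torsion problem $f\equiv1$ and all the powers $f(t)=\lambda(-t)^p$ with $\lambda,p>0$, among them the eigenvalue problem $p=n$ (see \cite{BZ}). It also covers the K\"ahler--Einstein equations $f(t)=e^{\lambda t}$ with $\lambda$ of either sign (see \cite{BB,GKY} for $\lambda<0$).

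We call a biholomorphism $\Phi$ \emph{unimodular} if $\det\Phi'\equiv1$. Problem \eqref{prob} is invariant under such maps, so that radial solutions on balls generate many others. For instance, when $n=2$ and $f\equiv1$, every entire function $g$ of one variable gives the solution
\begin{equation}\label{shear}
u(z)=|z_1|^2+|z_2-g(z_1)|^2-c,\qquad \Omega=\{u<0\},\qquad c>0.
\end{equation}
We prove that every solution comes from a radial one.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded domain with $C^2$ boundary and let $f$ satisfy \eqref{hyp}. Let $u\in C^2(\bar\Omega)$ be a plurisubharmonic function satisfying the first two lines of \eqref{prob}. Then the third line holds for some constant $c$ if and only if there is a unimodular biholomorphism $\Phi$ of $\Omega$ onto a ball centered at the origin such that $u\circ\Phi^{-1}$ is radial.
\end{theorem}

For $n=1$ we have $\K=1$, and \eqref{prob} is the planar case of the problem that Serrin \cite{S} solved by moving planes. For the equation $\Delta u=1$, Weinberger \cite{W} found another argument. A suitable combination of $|Du|^2$ and $u$ is subharmonic, and by the Poho\v zaev identity its mean value equals its boundary value; hence it is constant. Auxiliary functions of the form $g(u)|Du|^2+h(u)$ were later used systematically by Payne, Philippin and Sperb (see \cite{Sp}). Brandolini, Gavitone, Nitsch and Trombetti \cite{BGNT} carried Weinberger's scheme over to the real equation $\det D^2u=1$. They proved that, among convex domains, only ellipsoids support a solution which vanishes on the boundary and for which the Gaussian curvature times $|Du|^{n+1}$ is constant there. When $f\equiv1$, our auxiliary function is the complex counterpart of theirs.

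In several complex variables, the ball has been characterized by exhaustions solving the homogeneous Monge--Amp\`ere equation (Stoll \cite{St}, Burns \cite{Bu}) and by the potential of the complete K\"ahler--Einstein metric (S.-Y.~Li \cite{SYL}). Variational problems invariant under unimodular maps were studied by Hammond \cite{H} for Fefferman's hypersurface measure. As far as we know, the classification of the solutions to \eqref{prob} was open for every $n\ge2$, even for $f\equiv1$.

There are two main difficulties. The first is that the solutions form an infinite dimensional family. The domains in \eqref{shear} need not be convex or symmetric with respect to any hyperplane, so neither reflections nor the inequalities of convex geometry are available. The second is that, for a general $f$, the relation between $u$ and its gradient along a radial solution is not explicit and depends on the solution. We therefore let the coefficients of the auxiliary function $\varphi$ depend on the distribution function of $u$. The outcome is an identity of the form
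\[
u^{i\bar j}\varphi_{i\bar j}=(\text{a square})+b\,\big(\varphi-\bar\varphi(u)\big),
\]
where $\bar\varphi(t)$ is the mean value of $\varphi$ over $\{u<t\}$, and $b\ge0$ because $f$ is log-concave.

The paper is organized as follows. Section 2 contains a Poho\v zaev identity and a Bochner formula. Theorem \ref{main} is proved in Section 3, in four claims. Claims 1 and 2 establish the identity above, Claim 3 shows that $\varphi$ vanishes, and Claim 4 constructs $\Phi$ by linearizing a holomorphic vector field. Section 4 contains the proof of the application to shape optimization which we now describe.

\smallskip

Let $\Omega$ be smooth and strictly pseudoconvex. By \cite{CKNS} there is a unique plurisubharmonic $u\in C^\infty(\bar\Omega)$ with $\det(u_{i\bar j})=1$ in $\Omega$ and $u=0$ on $\de\Omega$. The complex Monge--Amp\`ere torsional rigidity of $\Omega$ is
\[
\T(\Omega)=\int_\Omega(-u)\,dx .
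\]
If $\Omega(s)$ is a smooth deformation of $\Omega$ with initial velocity $V$, and $\nu$ is the outer unit normal, then (see Section 4)
\begin{equation}\label{had}
\frac{d}{ds}\T(\Omega(s))\Big|_{s=0}=\frac1n\int_{\de\Omega}\K\,|\de u|^{n+1}\,V\cdot\nu .
\end{equation}
We say that $\Omega$ is \emph{stationary} if this derivative vanishes for all the deformations that preserve the volume. This is exactly the last condition in \eqref{prob}.

For $n=1$, discs maximize $\T$ among domains of given area, by Saint-Venant's inequality. For the real Monge--Amp\`ere operator, ellipsoids minimize the corresponding functional \cite{BNT}, and for real Hessian operators the ball can be a saddle shape \cite{MPS}. In the complex case Theorem \ref{main} gives a complete answer in the smooth class.

\begin{corollary}\label{cor}
A smooth, bounded, strictly pseudoconvex domain in $\C^n$ is stationary for $\T$ if and only if it is a unimodular image of a ball. If $n\ge2$, no smooth, bounded, strictly pseudoconvex domain is a local maximizer or a local minimizer of $\T$ at fixed volume, even with respect to the $C^\infty$ topology.
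\end{corollary}

We do not know whether log-concavity can be dropped from Theorem \ref{main}. We also point out that, when $f(0)=0$, the equation degenerates on $\de\Omega$, and the $C^2$ regularity up to the boundary is a hypothesis of the theorem which we do not derive from the smoothness of $\Omega$.

\section{Notation and preliminaries}

\subsection{Cofactors and Levi curvature}
We identify $z\in\C^n$ with $x\in\R^{2n}$, and denote Lebesgue measure by $dx$ and $|\cdot|$. Subscripts $i$ and $\bar j$ on a function stand for $\de/\de z_i$ and $\de/\de\bar z_j$, and repeated indices are summed.

In Sections 2 and 3, $\Omega$, $f$ and $u$ are as in Theorem \ref{main}. The third line of \eqref{prob} is assumed only where we say so. Since $f(u)>0$, the matrix $(u_{i\bar j})$ is positive definite in $\Omega$. A $C^2$ solution with positive H\"older continuous right-hand side is locally $C^{2,\alpha}$ (see \cite{YW}), and then Schauder theory gives $u\in C^\infty(\Omega)$. Since $u$ is subharmonic, Hopf's lemma gives $Du\ne0$ on $\de\Omega$.

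Let $(u^{i\bar j})$ be defined by $u^{i\bar j}u_{k\bar j}=\delta_{ik}$, and put
\[
S^{i\bar j}=f(u)\,u^{i\bar j},\qquad u^i=u^{i\bar j}u_{\bar j},\qquad P=u^{i\bar j}u_iu_{\bar j},\qquad G=S^{i\bar j}u_iu_{\bar j}=f(u)P .
\]
The $S^{i\bar j}$ are the cofactors of the complex Hessian. Hence they are continuous on $\bar\Omega$, as is $G$, and they satisfy
\begin{equation}\label{div}
\de_iS^{i\bar j}=0,\qquad \de_{\bar j}S^{i\bar j}=0,\qquad S^{i\bar j}u_{i\bar j}=nf(u).
\end{equation}
The total Levi curvature of a regular level set of $u$ is
\begin{equation}\label{levi}
\K=-\frac1{|\de u|^{n+1}}\det\begin{pmatrix}0&u_{\bar j}\\ u_i&u_{i\bar j}\end{pmatrix}=\frac{G}{|\de u|^{n+1}} .
\end{equation}
It depends only on the oriented hypersurface, and equals $R^{1-n}$ on a sphere of radius $R$. Thus the last condition in \eqref{prob} reads $G=c$ on $\de\Omega$.

Set $a=\min u$ and $\Lambda=\{u=a\}$. For $a\le t\le0$ let $\Omega_t=\{u<t\}$ and
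\[
\mu(t)=|\Omega_t|,\qquad M(t)=\int_{\Omega_t}f(u)\,dx,\qquad I(t)=\int_a^tf(s)\mu(s)\,ds .
\]
Almost everywhere on a level set of $u$ one has $D^2u=0$. Since $\Delta u>0$ in $\Omega$, all level sets are null. Therefore $\mu$ and $M$ are continuous on $[a,0]$, and $\Omega\setminus\Lambda$ is dense in $\Omega$. By Fubini's theorem, for $a\le t<0$,
\begin{equation}\label{fub}
I(t)=\int_{\Omega_t}\Big(\int_u^tf(s)\,ds\Big)dx,\qquad M(t)-f(t)\mu(t)=-\int_a^tf'(s)\mu(s)\,ds .
\end{equation}

We need the following Poho\v zaev identity. Identities of this kind for complex Hessian equations are due to C.~Li \cite{CL}; we include a proof.

\begin{proposition}\label{poz}
One has $\displaystyle\int_{\de\Omega}G\;x\cdot\nu=2n(n+1)I(0)$. In particular, if $G=c$ on $\de\Omega$, then
\begin{equation}\label{cval}
c\,|\Omega|=(n+1)I(0).
\end{equation}
\end{proposition}

\begin{proof}
Let $h=z_ku_k$, so that $\re h=\frac12\,x\cdot Du$. Differentiating the equation we get $S^{i\bar j}h_{i\bar j}=nf(u)+f'(u)h$. Let $t<0$ be a regular value of $u$. By \eqref{div},
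\[
\de_i\big(hS^{i\bar j}u_{\bar j}\big)+\de_{\bar j}\big((t-u)S^{i\bar j}h_i\big)=nf(u)h+(t-u)\big(nf(u)+f'(u)h\big).
\]
The right-hand side equals $n(t-u)f(u)+A'(u)h$, where
\[
A(s)=(t-s)f(s)-(n+1)\int_s^tf .
\]
Since $A(t)=0$, we have $\int_{\Omega_t}A'(u)h\,dx=\int_{\Omega_t}z_k\de_kA(u)\,dx=-n\int_{\Omega_t}A(u)\,dx$. The divergence theorem and \eqref{fub} then give
\[
\int_{\de\Omega_t}\frac{G\,h}{|Du|}=n\int_{\Omega_t}\big((t-u)f(u)-A(u)\big)dx=n(n+1)I(t).
\]
We take real parts and let $t\to0$. Finally, \eqref{cval} follows from $\int_{\de\Omega}x\cdot\nu=2n|\Omega|$.
\end{proof}

\subsection{The K\"ahler metric of a solution}
The matrix $(u_{i\bar j})$ defines a K\"ahler metric on $\Omega$. We denote its connection by $\nabla$ and use this metric for the norms of tensors. We write
\[
\Lop v=u^{i\bar j}v_{i\bar j},\qquad H_{ij}=\nabla_i\nabla_ju=u_{ij}-u^{k\bar l}u_{ij\bar l}\,u_k,\qquad \psi=\log f .
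\]

\begin{proposition}\label{boch}
In $\Omega$ one has
\begin{equation}\label{bochner}
P_k=H_{ki}u^i+u_k,\qquad \Lop P=|H|^2+n-\psi'(u)P-\psi''(u)P^2 .
\end{equation}
\end{proposition}

\begin{proof}
The mixed covariant Hessian of $u$ is the metric itself, which gives the first formula. Since the metric is parallel, the Ricci identity gives $u^{k\bar l}\nabla_{\bar l}H_{ki}=R_{i\bar j}\overline{u^j}$, where $R_{i\bar j}$ is the Ricci tensor. Taking the divergence of the first formula we obtain
\[
\Lop P=|H|^2+R_{i\bar j}u^i\overline{u^j}+n .
\]
By the equation, $R_{i\bar j}=-(\log\det(u_{k\bar l}))_{i\bar j}=-\psi'(u)u_{i\bar j}-\psi''(u)u_iu_{\bar j}$.
\end{proof}

We shall also use the simplest case of Poincar\'e's linearization theorem (see \cite[Chapter 5]{A}).

\begin{theorem}[Poincar\'e]\label{poinc}
Let $Z$ be a holomorphic vector field near $z_0\in\C^n$ which vanishes at $z_0$ and whose differential at $z_0$ is the identity. Then there are local holomorphic coordinates $w$, centered at $z_0$, in which $Z=w_i\,\de/\de w_i$.
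\end{theorem}

\section{Proof of Theorem \ref{main}}

Suppose first that $u\circ\Phi^{-1}$ is radial. A radial strictly plurisubharmonic function is strictly increasing in the radius, and $P$ is invariant under biholomorphisms. Hence $G=f(u)P$ is constant on each level set of $u$ in $\Omega$. By continuity it is constant on $\de\Omega$.

We turn to the converse. For $a<t\le0$ define
\begin{equation}\label{beta}
\beta(t)=\frac{n}{n+1}\,\frac{M(t)-f(t)\mu(t)}{I(t)} .
\end{equation}
By \eqref{fub}, for $a<t<0$,
\begin{equation}\label{avg}
\beta(t)=-\frac n{n+1}\,\frac{\int_a^t\psi'f\mu\,ds}{\int_a^tf\mu\,ds}.
\end{equation}
Thus $\beta$ extends continuously to $[a,0]$. It is of class $C^1$ in $(a,0)$, where
\begin{equation}\label{betap}
\beta'=-\frac{f\mu}{(n+1)I}\,\big(n\psi'+(n+1)\beta\big)\ge0 .
\end{equation}
The inequality holds because $\psi'$ is nonincreasing, so that the average of $\psi'$ in \eqref{avg} is at least $\psi'(t)$. This is the only place where log-concavity is used.

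On $[a,0]$ we set
\[
E(t)=\frac1{f(a)}\exp\Big(\int_a^t\beta\,ds\Big),\qquad W=Ef,\qquad \tau(t)=\int_a^tW\,ds .
\]
Note that $W(a)=1$, and that $W'=\kappa W$ in $[a,0)$, where $\kappa=\beta+\psi'$. The auxiliary function is
\begin{equation}\label{fi}
\varphi=E(u)\,G-\tau(u).
\end{equation}
It is continuous on $\bar\Omega$, of class $C^2$ in $\Omega\setminus\Lambda$, and zero on $\Lambda$. In $\Omega$ we have $\varphi=W(u)P-\tau(u)$. We denote its mean values by
\[
\bar\varphi(t)=\frac1{\mu(t)}\int_{\Omega_t}\varphi\,dx,\qquad a<t\le0 .
\]

\medskip
\noindent{\bf Claim 1: for $a<t\le0$,}
\begin{equation}\label{mean}
\bar\varphi(t)=(n+1)\frac{E(t)I(t)}{\mu(t)}-\tau(t).
\end{equation}
By continuity we may assume $t<0$. Let $\eta$ be equal to $\int_u^tE\,ds$ in $\Omega_t$ and to zero elsewhere. It is Lipschitz and compactly supported in $\Omega$. We multiply the identity $\de_i(S^{i\bar j}u_{\bar j})=nf(u)$ by $\eta$ and integrate by parts. By Fubini's theorem,
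\[
\int_{\Omega_t}E(u)\,G\,dx=n\int_{\Omega_t}\eta f(u)\,dx=n\int_a^tEM\,ds .
\]
In the same way,
\[
\int_{\Omega_t}\tau(u)\,dx=\tau(t)\mu(t)-\int_a^tEf\mu\,ds .
\]
Subtracting, we get
\[
\int_{\Omega_t}\varphi\,dx=\int_a^tE\,(nM+f\mu)\,ds-\tau(t)\mu(t).
\]
By \eqref{beta}, $(n+1)(EI)'=(n+1)E(\beta I+f\mu)=E(nM+f\mu)$. Since $I(a)=0$, \eqref{mean} follows.

\medskip
\noindent{\bf Claim 2: with $T_{ij}=H_{ij}+\kappa(u)u_iu_j$, one has}
\begin{equation}\label{key}
\Lop\varphi=W(u)\,|T|^2+\beta'(u)\,P\,\big(\varphi-\bar\varphi(u)\big)\qquad\text{in }\Omega\setminus\Lambda .
\end{equation}
In this computation all functions of one variable are evaluated at $u$. Since $\Lop u=n$ and $W'=\kappa W$,
\begin{align*}
\Lop(WP)&=W\Big(\Lop P+2\kappa\re(P_ku^k)+(\kappa'+\kappa^2)P^2+n\kappa P\Big),\\
\Lop\tau&=W(n+\kappa P).
\end{align*}
By \eqref{bochner}, $P_ku^k=H_{ij}u^iu^j+P$. Moreover,
\[
|T|^2=|H|^2+2\kappa\re(H_{ij}u^iu^j)+\kappa^2P^2 .
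\]
Inserting the expression for $\Lop P$ and recalling that $\kappa=\beta+\psi'$, we find
\begin{align*}
\Lop\varphi&=W\Big(|T|^2+\big((n+1)\kappa-\psi'\big)P+(\kappa'-\psi'')P^2\Big)\\
&=W|T|^2+WP\big(n\psi'+(n+1)\beta+\beta'P\big).
\end{align*}
By \eqref{betap}, $W\big(n\psi'+(n+1)\beta\big)=-(n+1)\beta'EI/\mu$. Hence
\[
\Lop\varphi=W|T|^2+\beta'P\Big(WP-(n+1)\frac{EI}{\mu}\Big),
\]
and by Claim 1 the last bracket equals $\varphi-\bar\varphi(u)$.

\medskip
\noindent{\bf Claim 3: if $G=c$ on $\de\Omega$, then $\varphi\equiv0$.}

\noindent Let $m=\max_{\bar\Omega}\varphi$. Then $m\ge0$, because $\varphi=0$ on $\Lambda$. Put $b=\beta'(u)P\ge0$. Since $\bar\varphi\le m$, \eqref{key} gives
\begin{equation}\label{sub}
\Lop(\varphi-m)-b\,(\varphi-m)\ge0\qquad\text{in }\Omega\setminus\Lambda .
\end{equation}

Suppose that $m>0$. The set $\{z\in\Omega:\varphi(z)=m\}$ is closed in $\Omega$ and does not meet $\Lambda$. By \eqref{sub} and the strong maximum principle it is also open. As $\Omega$ is connected and $\Lambda\neq\emptyset$, this set is empty. Therefore
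\[
\bar\varphi(0)<m=\max_{\de\Omega}\varphi=E(0)\max_{\de\Omega}G-\tau(0).
\]
By Claim 1 this means that
\begin{equation}\label{strict}
\frac{(n+1)I(0)}{|\Omega|}<\max_{\de\Omega}G ,
\end{equation}
which contradicts \eqref{cval}.

Thus $m=0$, and the maximum is attained on $\Lambda$. In order to apply the maximum principle there, we show that $\beta'$ is bounded near $a$. Below, $t$ is close to $a$ and $C$ denotes positive constants independent of $t$.

By \eqref{mean}, the inequality $\bar\varphi\le0$ can be written as $I'/I\ge(n+1)\tau'/\tau$. Hence $I/\tau^{n+1}$ is nondecreasing, and $I(t)\le C(t-a)^{n+1}$. Since $\mu$ is nondecreasing,
\[
(t-a)\mu(t)\le C\,I(2t-a)\le C(t-a)^{n+1}.
\]
On the other hand, $u\le a+C|z-z_0|^2$ near any $z_0\in\Lambda$. So $\mu(t)\ge C^{-1}(t-a)^n$ and $I(t)\ge C^{-1}(t-a)^{n+1}$. It follows that $f\mu/I\le C/(t-a)$. Finally, \eqref{avg} gives $|n\psi'+(n+1)\beta|\le C(t-a)$. By \eqref{betap}, $\beta'$ is bounded near $a$.

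Consequently $E'$ is continuous and $E''$ is bounded near $a$. Since $Du=0$ on $\Lambda$, the gradient $E'(u)Du$ of $E(u)$ is differentiable at the points of $\Lambda$, with derivative $E'(a)D^2u$. Moreover $E''(u)|Du|^2\to0$ at these points. Hence $E(u)$, $W(u)$, $\tau(u)$ and $\varphi$ belong to $C^2(\Omega)$, and $b$ extends continuously by zero on $\Lambda$. By density, \eqref{sub} holds in all of $\Omega$. The strong maximum principle now gives $\varphi\equiv0$.

\medskip
\noindent{\bf Claim 4: if $\varphi\equiv0$, then there is a map $\Phi$ as in Theorem \ref{main}.}

\noindent By \eqref{key}, $T=0$ in $\Omega\setminus\Lambda$. Consider the vector field
\[
Z=W(u)\,u^i\frac{\de}{\de z_i},
\]
which is of class $C^1$ in $\Omega$. Outside $\Lambda$ its components satisfy $\de_{\bar k}Z^i=W(u)\,u^{i\bar j}\,\overline{T_{jk}}=0$. By density, $Z$ is holomorphic in $\Omega$. The identity $\varphi\equiv0$ reads
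\begin{equation}\label{Zu}
Zu=\tau(u).
\end{equation}
Hence the zero set of $Z$ is exactly $\Lambda$. At each point of $\Lambda$ we have $\de_kZ^i=W(a)u^{i\bar j}u_{k\bar j}=\delta_{ik}$. So the compact set $\Lambda$ is finite, and its points are sinks for the flow $\Theta_s$ of the equation $\dot z=-Z(z)$.

By \eqref{Zu}, $\frac d{ds}u(\Theta_s)=-2\tau(u(\Theta_s))$. Thus every forward trajectory stays in a compact sublevel set, exists for all $s\ge0$, and converges to a point of $\Lambda$. The basins of these points are open and disjoint, and they cover the connected set $\Omega$. Therefore $\Lambda$ is a single point $z_0$.

Let $\Phi_0$ be the chart given by Theorem \ref{poinc}, restricted so that its image is a ball centered at the origin. For $z\in\Omega$ put
\[
\Phi(z)=e^s\,\Phi_0(\Theta_s(z)),\qquad s\text{ large}.
\]
The right-hand side does not depend on $s$. Since each $\Theta_s$ is holomorphic and injective, $\Phi$ is a biholomorphism onto an open set $U$. This set is star-shaped with respect to the origin, and $\Phi$ carries $Z$ to $w_i\,\de/\de w_i$. By \eqref{Zu}, the smooth function $v=u\circ\Phi^{-1}$ satisfies
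\begin{equation}\label{euler}
w_iv_i=\tau(v)\qquad\text{in }U.
\end{equation}

Write $v(w)=a+q(w)+O(|w|^3)$, where $q$ is a real quadratic form. Since $\tau(t)=t-a+O((t-a)^2)$, \eqref{euler} implies $w_iq_i=q$. So $q$ has no terms of type $(2,0)$ or $(0,2)$, and it is the positive Hermitian form $v_{i\bar j}(0)w_i\bar w_j$. After composing $\Phi$ with a linear map we may assume that $q(w)=|w|^2$.

The function
\[
\rho(t)=(t-a)\exp\int_a^t\Big(\frac1{\tau(s)}-\frac1{s-a}\Big)ds
\]
is continuous and strictly increasing on $[a,0]$, and $\rho'/\rho=1/\tau$. By \eqref{euler}, $\rho(v(rw))=r^2\rho(v(w))$ for $w\in U$ and $0<r\le1$. Dividing by $r^2$ and letting $r\to0$ we get
\begin{equation}\label{radial}
\rho(v(w))=|w|^2 .
\end{equation}
Thus $v$ is radial and $U$ is contained in the ball $B=\{|w|^2<\rho(0)\}$. For each $t<0$ the set $U\cap\{|w|^2\le\rho(t)\}=\Phi(\{u\le t\})$ is compact. Hence $U$ is both open and closed in $B$, and $U=B$.

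It remains to consider $J=\det(\Phi^{-1})'$. We have $\det(v_{i\bar j})=|J|^2f(v)$, so the harmonic function $\log|J|$ is radial in $B$. By the mean value property it is constant, and then so is $J$. Multiplying $\Phi$ by a suitable complex number we obtain $\det\Phi'\equiv1$. This proves Claim 4 and, together with Claim 3, Theorem \ref{main}.\qed

\begin{remark}\label{rem1}
The overdetermined condition was used only to rule out \eqref{strict}. Hence, under the assumptions of Theorem \ref{main}, every solution to the Dirichlet problem satisfies the sharp estimate
\[
\max_{\de\Omega}\K\,|\de u|^{n+1}\ \ge\ \frac{n+1}{|\Omega|}\int_\Omega\Big(\int_u^0f(s)\,ds\Big)dx ,
\]
with equality exactly in the case described in the theorem. For star-shaped domains the inequality itself, but not the equality case, follows from Proposition \ref{poz}.
\end{remark}

\begin{remark}
For $f(t)=e^{\lambda t}$ the function $\beta$ is constant, so that the nonlocal term in \eqref{key} disappears, and $\kappa=\lambda/(n+1)$. For $\lambda=0$ one has simply $\varphi=G-u+a$, and \eqref{radial} gives $v=a+|w|^2$. For $\lambda\ne0$ it gives $v=a-\kappa^{-1}\log(1-\kappa|w|^2)$. In all these cases, a solution to \eqref{prob} makes $(\Omega,u_{i\bar j})$ a geodesic ball in a complex space form.
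\end{remark}

\section{Proof of Corollary \ref{cor}}

We first verify \eqref{had}. For small $s$ the domain $\Omega(s)$ is strictly pseudoconvex. Since $\Lop$ is uniformly elliptic on $\bar\Omega$, the implicit function theorem in H\"older spaces shows that the solution depends smoothly on $s$. Its derivative $\dot u$ at $s=0$ satisfies
\[
\Lop\dot u=0\ \text{ in }\Omega,\qquad \dot u=-|Du|\,V\cdot\nu\ \text{ on }\de\Omega .
\]
Here $f\equiv1$, so $\Lop$ is in divergence form by \eqref{div}, and $\Lop u=n$. Green's formula gives
\[
\frac d{ds}\T(\Omega(s))\Big|_{s=0}=-\frac1n\int_\Omega\dot u\,\Lop u\,dx=-\frac1n\int_{\de\Omega}\frac{\dot u\,G}{|Du|}=\frac1n\int_{\de\Omega}G\;V\cdot\nu .
\]
Every smooth normal velocity with zero mean is realized by a volume preserving deformation, since the volume can be corrected by a dilation. Hence $\Omega$ is stationary if and only if $G$ is constant on $\de\Omega$, and in that case Theorem \ref{main} applies. Conversely, if $\Phi$ is a unimodular map of $\Omega$ onto the ball $\{|w|<R\}$, then $u=|\Phi|^2-R^2$ by the comparison principle, and $G=R^2$ on $\de\Omega$. This proves the first assertion.

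We now compute the second variation at the unit ball, where $u=|z|^2-1$. Let $y$ be the real part of a harmonic polynomial of bidegree $(p,q)\ne(0,0)$. Let $B(s)$ be the domain with radial function $\ell(s)(1-sy/2)$, where the number $\ell(s)$ is chosen so as to keep the volume fixed. Then $\ell(0)=1$ and $\ell'(0)=0$. The initial normal velocity is $-y/2$, and $\dot u=y$. At a fixed point $z$, the derivative of $G$ with respect to $s$ at $s=0$ is
\[
2\re(z_iy_i)-z_i\bar z_j\,y_{i\bar j}=(p+q-pq)\,y .
\]
For $s=0$ we have $G=|z|^2$, so the motion of the boundary contributes a further term $-y$. Hence
\[
G=1-s\,(p-1)(q-1)\,y+O(s^2)\qquad\text{on }\de B(s).
\]
The normal velocity of $\de B(s)$ has zero mean for every $s$, so we may replace $G$ by $G-1$ in \eqref{had}. We obtain
\[
\frac{d^2}{ds^2}\T(B(s))\Big|_{s=0}=\frac{(p-1)(q-1)}{2n}\int_{|z|=1}y^2 .
\]
For $n\ge2$ this is positive when $y=\re(z_1^2\bar z_2^2)$ and negative when $y=\re(z_1^2)$.

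Finally, let $\Omega$ be a local maximizer or minimizer at fixed volume. It is stationary, so after a dilation there is a unimodular map $\Phi$ of $\Omega$ onto the unit ball. By Fefferman's theorem \cite{F}, a biholomorphism between smooth, bounded, strictly pseudoconvex domains extends to a diffeomorphism of their closures. The ratio $\T(\Omega)/|\Omega|^{1+1/n}$ is invariant under dilations and under unimodular maps.

Choose $C$ so large that $(1-Cs)B(s)$ is contained in the unit ball for small $s>0$. The domains $\Phi^{-1}\big((1-Cs)B(s)\big)$ converge smoothly to $\Omega$ as $s\to0$. Their ratio is strictly larger than that of $\Omega$ for the first choice of $y$, and strictly smaller for the second. Dilating them to the volume of $\Omega$ we reach a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{A} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.

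\bibitem{BZ} P. Badiane, A. Zeriahi, The eigenvalue problem for the complex Monge--Amp\`ere operator, J. Geom. Anal. 33 (2023).

\bibitem{BB} R. J. Berman, B. Berndtsson, Symmetrization of plurisubharmonic and convex functions, Indiana Univ. Math. J. 63 (2014).

\bibitem{BGNT} B. Brandolini, N. Gavitone, C. Nitsch, C. Trombetti, Characterization of ellipsoids through an overdetermined boundary value problem of Monge--Amp\`ere type, J. Math. Pures Appl. 101 (2014).

\bibitem{BNT} B. Brandolini, C. Nitsch, C. Trombetti, New isoperimetric estimates for solutions to Monge--Amp\`ere equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{Bu} D. Burns, Curvatures of Monge--Amp\`ere foliations and parabolic manifolds, Ann. of Math. 115 (1982).

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations II, Comm. Pure Appl. Math. 38 (1985).

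\bibitem{F} C. Fefferman, The Bergman kernel and biholomorphic mappings of pseudoconvex domains, Invent. Math. 26 (1974).

\bibitem{GKY} V. Guedj, B. Kolev, N. Yeganefar, K\"ahler--Einstein fillings, J. Lond. Math. Soc. 88 (2013).

\bibitem{H} C. Hammond, Variational problems for Fefferman hypersurface measure and volume-preserving CR invariants, J. Geom. Anal. 21 (2011).

\bibitem{CL} C. Li, A Poho\v zaev identity and critical exponents of some complex Hessian equations, J. Partial Differ. Equ. 29 (2016).

\bibitem{SYL} S.-Y. Li, Characterization for balls by potential function of K\"ahler--Einstein metrics for domains in $\C^n$, Comm. Anal. Geom. 13 (2005).

\bibitem{MPS} A. L. Masiello, G. Paoli, F. Salerno, On some functionals for which the ball is a saddle shape, arXiv:2609.17083.

\bibitem{S} J. Serrin, A symmetry problem in potential theory, Arch. Rational Mech. Anal. 43 (1971).

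\bibitem{Sp} R. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.

\bibitem{St} W. Stoll, The characterization of strictly parabolic manifolds, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 7 (1980).

\bibitem{YW} Y. Wang, On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations, Math. Res. Lett. 19 (2012).

\bibitem{W} H. F. Weinberger, Remark on the preceding paper of Serrin, Arch. Rational Mech. Anal. 43 (1971).

\end{thebibliography}

\end{document}
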